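\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\SML}{\mathbb{S}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\Pr\left\{#1\right\}}

\title{A short proof of the hitting time theorem for\\
Hamilton cycles in weighted random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the edges of a graph on $[n]$ arrive at independent exponential times, with
rates given by a symmetric matrix $R$. Under conditions on the spectrum, row sums
and entries of $R$, Johansson showed that when the minimum degree first reaches
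$k$, the graph contains with high probability $\lfloor k/2\rfloor$ edge-disjoint
Hamilton cycles and, for odd $k$, a further matching of size $\lfloor n/2\rfloor$.
We give a short, self-contained proof under the same hypotheses. A longest path is
closed into a cycle by making a bounded number of random rotations at each end,
each of which succeeds with probability at least $1/2$.
\end{abstract}

\section{Introduction}

In a random graph, the last obstacle to a Hamilton cycle is usually a vertex of
degree less than two. Following P\'osa~\cite{Posa}, this was established for
$G_{n,p}$ by Koml\'os and Szemer\'edi~\cite{KoSz}, and for the random graph process
by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and by Bollob\'as~\cite{Bol}. Say that
a graph on $n$ vertices is in $\cA_k$ if it has $\lfloor k/2\rfloor$ edge-disjoint
Hamilton cycles and, for odd $k$, a matching of size $\lfloor n/2\rfloor$ sharing no
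edge with them. Bollob\'as and Frieze~\cite{BF} proved that, with high probability
(whp), the process is in $\cA_k$ once its minimum degree is $k$.

Frieze and Krivelevich~\cite{FK} and Alon and Krivelevich~\cite{AK} obtained results
of this kind for processes run on dense enough pseudorandom host graphs.
Johansson~\cite{Joh} replaced the host graph by a matrix of weights, as follows. Let
$V=[n]$ and let $R$ be a symmetric non-negative matrix indexed by $V$. Each edge $uv$
arrives at an independent exponential time of rate $R(u,v)$, and $G_t=G_{n,R}(t)$
consists of the edges present at time $t$. Write $\tau_k$ and $\tau_{\cA_k}$ for the
first times at which $G_t$ has minimum degree at least $k$ and belongs to $\cA_k$,
respectively.

Put $R(A,B)=\sum_{u\in A,v\in B}R(u,v)$, let $\|R\|$ be the largest entry of $R$, and
use the same notation for other matrices. With $d_R(u)=R(u,V)$, the matrix
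$M(u,v)=R(u,v)/d_R(u)$ is stochastic, and reversible with respect to
$\sigma(u)=d_R(u)/R(V,V)$. If $1=\lambda_1\ge\dots\ge\lambda_n$ are its eigenvalues,
set $\lambda=\max\{|\lambda_2|,|\lambda_n|\}$.

\begin{definition}[\cite{Joh}]\label{def:RM}
We write $R\in\RM$ if, for some constants $\alpha\in[0,1/2)$ and $\gamma,b>0$ and
some $d=d(n)>0$, we have $\lambda=o(1)$, $\lambda\le(n\|M\|)^{-\alpha-\gamma}$, and
\begin{enumerate}[(a)]
\item $d_R(u)\ge d$ for all $u$, and $R(V,V)\le bdn$;
\item $\sigma(A)\le b(|A|/n)^{1-2\alpha}$ for all $A\subseteq V$;
\item $\|R\|\le dn^{-\gamma}$.
\end{enumerate}
\end{definition}

Our purpose is to give a simpler proof of the main theorem of~\cite{Joh}.

\begin{theorem}\label{thm:main}
Let $k=O(1)$ and $R\in\RM$. Then whp $G_{\tau_k}\in\cA_k$. In particular, if $k$ or
$n$ is even then $\tau_{\cA_k}=\tau_k$ whp.
\end{theorem}

The parity condition concerns only the trivial inequality $\tau_k\le\tau_{\cA_k}$,
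which needs the matching in $\cA_k$ to be perfect.

The original proof builds a large weighted family of multi-edge boosters for a sparse
subgraph with light-tailed degrees. This requires mixing estimates for alternating
random walks, a Ramsey-type lemma to make the walks from the two ends of a path
compatible, and a large deviation bound for the appearance of a booster. None of these
is needed here. We follow one path at a time, and only have to close it with constant
probability.

There is a more recent route for regular host graphs. Dragani\'c, Montgomery, Munh\'a
Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved that all sufficiently good
expanders are Hamiltonian, using sorting networks and rotations of linear forests. By
adapting that proof, Chen, Chen, Im and Wang~\cite{CCIW} obtained the hitting time
result for Hamilton cycles in every regular host graph with $\lambda$ below a small
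constant, which in that setting goes beyond Theorem~\ref{thm:main}. See
also~\cite{BJ,Muy} for the Hamiltonicity of regular expanders of polylogarithmic degree.
We use none of this machinery. Apart from textbook probability and linear algebra, the
only result quoted without proof is the Tutte--Berge formula.

Several ideas are borrowed. Rotations are due to P\'osa~\cite{Posa}, and revealing
random edges only at the current endpoint goes back to Angluin and Valiant~\cite{AV}.
Lemma~\ref{lem:close} is a condensed form of the method of unbroken segments; the
closest version is that of Hefetz, Krivelevich and
Szab\'o~\cite[Sections 2.2--2.3]{HKS}, whose predecessors include \cite{AKS,FK,KS}.
From~\cite{Joh} we take the insight that boundedly many steps of $M$ suffice, the
normalisation of $R$, and the plan of the expansion proof in
Section~\ref{sec:expander}. What we add is the way of steering the endpoints in
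Lemmas~\ref{lem:Phi} and~\ref{lem:round}.

\section{Proof outline}

For a graph $G$ and a set $A$, let $N_G(A)$ be the set of vertices outside $A$ with a
neighbour in $A$, and let $\hN_G(A)=A\cup N_G(A)$. A graph $G$ on $V$ is a
\emph{$(k,\beta)$-expander} if $|N_G(A)|\ge k|A|$ whenever $|A|\le\beta n$. It is
\emph{$m$-joined} if it has an edge between any two disjoint sets of $m$ vertices.
Throughout, $k$ is fixed and $n$ is sufficiently large.

The idea is the following. A nearly spanning path in an $o(n)$-joined graph has a set
$Z$ of $o(n)$ bad vertices: if boundedly many rotations take both endpoints out of $Z$,
then the path can be closed. The vertices from which a random rotation is likely to
lead into $Z$ form a set much smaller than $Z$. Iterating, we reach the empty set in a
bounded number of steps. So any endpoint can be steered out of $Z$ by a bounded number
of random rotations.

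\subsection{A random subgraph}

Multiplying $R$ and $d$ by a scalar only changes the unit of time, so we assume that
\begin{equation}\label{eq:norm}
\sum_{u}e^{-d_R(u)}=1.
\end{equation}
By (a) and convexity, $ne^{-bd}\le1\le ne^{-d}$. Hence
\begin{equation}\label{eq:basic}
b^{-1}\ln n\le d\le\ln n,\qquad \|R\|\le n^{-\gamma}\ln n,\qquad
\|M\|\le n^{-\gamma},\qquad \sigma(u)\ge\frac1{bn}.
\end{equation}
As $\|M\|\ge1/n$, we have $\gamma\le1$. We fix the constants
\[
r=\lceil 2/\gamma\rceil+1,\qquad \eps=\gamma/10,\qquad t_0=1-2\eps,\qquad t_1=1-\eps.
\]

To generate the process, give each ordered pair $(u,v)$ of distinct vertices an
independent Poisson clock of rate $R(u,v)/2$, and let $uv$ arrive when $(u,v)$ or
$(v,u)$ first rings. Given a constant $D$, call a vertex \emph{small} if its degree in
$G_{t_0}$ is less than $2D$, and \emph{large} otherwise. Let $\SML$ be the set of small
vertices. Let $H$ consist of $G_{t_0}$ together with the first $k$ edges to arrive at
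each small vertex. In Section~\ref{sec:expander} we prove the following.

\begin{lemma}\label{lem:H}
There are constants $D,\beta>0$ and an integer $m=o(n)$ such that whp
$|\SML|\le n^{\gamma/2}$ and $H$ is an $m$-joined $(k,\beta)$-expander.
\end{lemma}

\subsection{The high-level argument}

The matching and the cycles come from the next two statements. In both, $\beta>0$ is
any constant and $m=o(n)$ is a positive integer.

\begin{lemma}\label{lem:matching}
Every $m$-joined $(1,\beta)$-expander has a matching of size $\lfloor n/2\rfloor$.
\end{lemma}

\begin{proposition}\label{prop:ham}
Let $G$ be an $m$-joined $(2,\beta)$-expander and let $X_0$ be a set of $o(n)$
vertices. Suppose that $F(v)\subseteq V\setminus\{v\}$, for $v\notin X_0$, are
independent random sets such that
\begin{equation}\label{eq:F}
\Prob{F(v)\subseteq B}\le\frac12\qquad
\text{for every $B\subseteq V$ with } M(v,B)\le\frac34.
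\end{equation}
Then whp $G$ becomes Hamiltonian on adding the edges $vw$ with $v\notin X_0$ and
$w\in F(v)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reveal all clocks up to time $t_0$, and then the whole future of the clocks on pairs
meeting $\SML$. This determines $H$, and we assume that the conclusion of
Lemma~\ref{lem:H} holds. After $t_0$, the clocks between large vertices are still
independent Poisson processes. Divide $(t_0,t_1]$ into $k$ windows of length $\eps/k$.

Suppose that $0\le i\le\lfloor k/2\rfloor$, and that we have found $i$ edge-disjoint
Hamilton cycles using $H$ and the first $i$ windows. Their union $C$ has maximum degree
$2i\le k$, so $H\setminus C$ is a $(k-2i,\beta)$-expander. It is also $(k+1)m$-joined:
given disjoint sets $A,B$ of size $(k+1)m$, take $A'\subseteq A$ of size $m$ and an
edge of $H$ between $A'$ and $B\setminus N_C(A')$.

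If $i<\lfloor k/2\rfloor$, then for each large $v$ let $F(v)$ be the set of large
$w\notin\hN_C(v)$ for which $(v,w)$ rings in window $i+1$. These sets are independent.
By \eqref{eq:basic} we have $M(v,\SML\cup\hN_C(v))\le1/8$, so $M(v,B)\le3/4$ implies
\[
\Prob{F(v)\subseteq B}\le\exp\left\{-\frac{\eps}{k}\cdot\frac d2\cdot\frac18\right\}
\le\frac12.
\]
Proposition~\ref{prop:ham}, with $G=H\setminus C$ and $X_0=\SML$, whp gives a Hamilton
cycle edge-disjoint from $C$. If $i=\lfloor k/2\rfloor$ and $k$ is odd, then
Lemma~\ref{lem:matching} gives the required matching in $H\setminus C$.

Thus whp $H\cup G_{t_1}\in\cA_k$. By Lemma~\ref{lem:deg} below, whp $\tau_k>t_1$, and
in that case $H\cup G_{t_1}\subseteq G_{\tau_k}$.
\end{proof}

Lemma~\ref{lem:matching} is proved in Section~\ref{sec:matchings}, and
Proposition~\ref{prop:ham} in Sections~\ref{sec:rot} to~\ref{sec:finish}.

\section{Preliminaries}\label{sec:prelims}

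We need two routine lemmas, whose proofs are in Section~\ref{sec:prelimproofs}.

\subsection{Degrees}

\begin{lemma}\label{lem:deg}
\begin{enumerate}[(i)]
\item Fix $t>0$ and $j\ge1$. Uniformly over vertices $u$ and sets $W$ with $|W|\le j$,
the probability that $u$ has fewer than $j$ neighbours outside $W$ in $G_t$ is at most
$e^{-(t-o(1))d_R(u)}$.
\item Whp $t_1<\tau_k\le2$.
\end{enumerate}
\end{lemma}

\subsection{Mixing}

Let $L=\min\{n,\lambda^{-1/(\alpha+\gamma)}\}$, with $L=n$ if $\lambda=0$. The
assumptions on $\lambda$ give
\begin{equation}\label{eq:L}
L\to\infty,\qquad \|M\|\le L/n,\qquad \lambda\le L^{-\alpha-\gamma}.
\end{equation}
Part (ii) of the next lemma is a quantitative form of \cite[Lemma 3.4(ii)]{Joh}.

\begin{lemma}\label{lem:mix}
There are constants $c,\delta\in(0,1)$ with $\delta^c\le1/4$ such that the following
hold for every non-empty $B\subseteq V$.
\begin{enumerate}[(i)]
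\item If $|B|\ge3b\lambda n$, then at most $|B|/2$ vertices $v$ have
$M(v,B)<|B|/(2bn)$.
\item If $|B|\le\delta n$, then at most $4b^2L^{-\gamma}|B|$ vertices $v$ have
$M(v,B)\ge(|B|/n)^c$.
\end{enumerate}
\end{lemma}

\section{On matchings and rotations}

Everything in this section is deterministic.

\subsection{Matchings}\label{sec:matchings}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
By the Tutte--Berge formula~\cite{Berge}, the number of vertices missed by a maximum
matching of $G$ is the maximum, over $S\subseteq V$, of the number of odd components of
$G-S$ minus $|S|$. So if the lemma fails for $G$, then some $G-S$ has at least $|S|+2$
components. Independent sets in $G$ have fewer than $2m$ vertices, so $|S|<2m$.

Some component of $G-S$ has at least $m$ vertices. Otherwise a union of components
would have between $m$ and $2m$ vertices, and no edge to the at least $n-4m\ge m$ other
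vertices of $G-S$. The union $A$ of the remaining components therefore has
$|A|<m\le\beta n$. But $|N_G(A)|\le|S|<|A|$, a contradiction.
\end{proof}

\subsection{Path rotations}\label{sec:rot}

Paths are taken in the complete graph on $V$ unless stated otherwise. For a path $P$
and any $A\subseteq V$ we have $|\hN_P(A)|\le3|A|$. Given a path $(v_0,\dots,v_\ell)$
and $0\le i\le\ell-2$, adding $v_\ell v_i$ and deleting $v_iv_{i+1}$ gives another path
on the same vertices. This is a \emph{rotation}, with \emph{pivot} $v_i$, \emph{old
endpoint} $v_\ell$ and \emph{new endpoint} $v_{i+1}$. It is a \emph{$G$-rotation} if the
added edge is in $G$.

\begin{lemma}\label{lem:local}
Let $Q$ be obtained from $P$ by rotations at either end, whose old and new endpoints
all lie in $A$. Then every $w\in V(P)\setminus\hN_P(A)$ has the same neighbours in $Q$
as in $P$.
\end{lemma}

\begin{proof}
Each deleted edge meets $A$, so no edge of $P$ at $w$ is deleted. A rotation changes
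only the degrees of its old and new endpoints, so the degree of $w$ is unchanged.
\end{proof}

\begin{lemma}[P\'osa]\label{lem:posa}
Let $y$ be an endpoint of a path $P$. Let $S\ni y$ be the set of vertices to which $y$
can be moved by sequences of $G$-rotations that keep the other endpoint fixed.
\begin{enumerate}[(i)]
\item Every $w\in V(P)$ with a $G$-neighbour in $S$ lies in $\hN_P(S)$.
\item If $G$ is an $m$-joined $(2,\beta)$-expander with $m\le\beta n$, and $P$ is a
longest path in $G$, then $|S|>\beta n$ and $|V\setminus V(P)|<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $w\in V(P)\setminus\hN_P(S)$ is adjacent to $v\in S$, and rotate $P$
to a path $Q$ ending at $v$. By Lemma~\ref{lem:local}, no $Q$-neighbour of $w$ is in
$S$. So we may rotate $Q$ with pivot $w$, and the new endpoint is not in $S$, which is
absurd.

(ii) Each vertex of $S$ ends a longest path, so $G$ has no edge between $S$ and
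$V\setminus V(P)$. By (i), $|N_G(S)|\le|N_P(S)|<2|S|$, where strictness comes from
$y\in S$. Hence $|S|>\beta n\ge m$, and so $|V\setminus V(P)|<m$.
\end{proof}

\subsection{Closing a path}

\begin{lemma}\label{lem:close}
Let $G$ be $m$-joined and let $P$ be a path with at least $(s+2)(7m+2)$ vertices. There
is a set $Z$ of at most $(s+2)m$ vertices with the following property. If a path $Q$ on
$V(P)$ contains all but at most $s$ edges of $P$ and has no endpoint in $Z$, then
$G\cup Q$ contains a cycle with vertex set $V(P)$.
\end{lemma}

\begin{proof}
Choose vertex-disjoint subpaths $P_1,\dots,P_{s+2}$ of $P$, each with $7m$ interior
vertices. Call $S\subseteq V$ \emph{$i$-closed} if every interior vertex of $P_i$ with
a $G$-neighbour in $S$ lies in $\hN_P(S)$. A union of $i$-closed sets is $i$-closed. No
set with $m\le|S|\le2m$ is $i$-closed, since at least $m$ interior vertices of $P_i$
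lie outside $\hN_P(S)$ and $G$ is $m$-joined. So the union of two $i$-closed sets of
size less than $m$ again has size less than $m$. By induction, so does the union $Z_i$
of all such sets. Let $Z=Z_1\cup\dots\cup Z_{s+2}$.

Given $Q$, at least two of the subpaths, say $P_1$ and $P_2$, are contained in it.
Delete an edge $e$ of $Q$ between them, leaving paths $Q_1\supseteq P_1$ and
$Q_2\supseteq P_2$. For $i=1,2$ let $S_i\subseteq V(Q_i)$ be the set of
Lemma~\ref{lem:posa} for $Q_i$, with the endpoint on $e$ kept fixed. The interior
vertices of $P_i$ have the same neighbours in $Q_i$ as in $P$, so $S_i$ is $i$-closed
by Lemma~\ref{lem:posa}(i). It contains an endpoint of $Q$, which is not in $Z_i$, so
$|S_i|\ge m$. Hence $G$ has an edge between $S_1$ and $S_2$. Together with $e$ and the
two corresponding rotated paths, it forms the required cycle.
\end{proof}

\subsection{Escaping from small sets}

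For a path $P$ and $A\subseteq V$, define
\[
\Phi(A)=\Phi_P(A)=\left\{v\in V: M\bigl(v,\hN_P(A)\bigr)\ge1/4\right\}.
\]
Part (i) of the next lemma will keep the endpoints away from one small set, while part
(ii) takes them out of another.

\begin{lemma}\label{lem:Phi}
Let $P$ be a path and let $|A|\le\delta n/6$.
\begin{enumerate}[(i)]
\item There is a set $A^*\supseteq A$ with $|A^*|\le2|A|$ and $\Phi(A^*)\subseteq A^*$.
\item The $r$-th iterate $\Phi^r(A)$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|B|\le\delta n/3$, then Lemma~\ref{lem:mix}(ii) applied to $\hN_P(B)$ gives
\[
|\Phi(B)|\le12b^2L^{-\gamma}|B|\le L^{-\gamma/2}|B|\le|B|/2.
\]
For (i), let $A_0=A$ and $A_{j+1}=A\cup\Phi(A_j)$. These sets increase, since $\Phi$ is
monotone, and $|A_j|\le2|A|$ by induction. Take $A^*$ to be their eventual value. For
(ii), the set $B=\Phi^{r-1}(A)$ has size at most $|A|/L$, as $r-1\ge2/\gamma$. By
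\eqref{eq:L}, every $v$ has $M(v,\hN_P(B))\le3|A|/n\le\delta/2<1/4$.
\end{proof}

\section{Sprinkling}

Let $\beta$, $m$, $X_0$ and the sets $F(v)$ be as in Proposition~\ref{prop:ham}. To
\emph{query} $v$ is to reveal $F(v)$ and add the edges $vw$, $w\in F(v)$, to the graph.

\begin{lemma}\label{lem:round}
Let $P$ be a longest path in an $m$-joined $(2,\beta)$-expander $G$, and let
$X\supseteq X_0$ have size $o(n)$. There is a procedure which queries at most $2r$
vertices, none of them in $X$, and with probability at least $4^{-r}$ produces a cycle
with vertex set $V(P)$.
\end{lemma}

\begin{proof}
Throughout, $\Phi=\Phi_P$ refers to the initial path. By Lemmas~\ref{lem:posa}(ii)
and~\ref{lem:Phi}(i), there is a set $X^*\supseteq X\cup(V\setminus V(P))$ of size
$o(n)$ with $\Phi(X^*)\subseteq X^*$.

\medskip\noindent\textbf{Leaving $X^*$.}
Since $|X^*|<\beta n$, Lemma~\ref{lem:posa}(ii) lets us move one endpoint out of $X^*$
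by $G$-rotations. We stop the first time it is outside $X^*$, and then do the same with
the other endpoint. Call the resulting path $P'$. Every old or new endpoint so far lies
in $X^*$ or is an endpoint of $P'$.

Let $Z$ be given by Lemma~\ref{lem:close} for the path $P'$ and $s=2r$. Put $Z_0=Z$ and
$Z_j=\Phi(Z_{j-1})$. As $|Z|=o(n)$, Lemma~\ref{lem:Phi}(ii) gives $Z_r=\emptyset$.

\medskip\noindent\textbf{Leaving $Z$.}
We attempt $r$ rotations at one end of $P'$ and then $r$ at the other, maintaining the
following at both ends:
\begin{quote}
if $j$ rotations remain to be made at an end, then the endpoint there is outside
$X^*\cup Z_j$ and has not been queried.
\end{quote}
This holds at the start. Let $Q$ be the current path, and let $v$ be the endpoint to be
moved, with $j\ge1$ rotations remaining. Let $Y$ be the set of all endpoints of the
paths from $P'$ to $Q$ inclusive. Then $|Y|\le2r+2$, and $Y$ contains $v$ and every
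vertex that the procedure has queried. Set
\[
B=\hN_P(X^*\cup Z_{j-1}\cup Y).
\]
Since $v$ lies in neither $\Phi(X^*)\subseteq X^*$ nor $\Phi(Z_{j-1})=Z_j$,
\[
M(v,B)\le\frac14+\frac14+3|Y|\,\|M\|\le\frac34.
\]
Query $v$, and give up if $F(v)\subseteq B$. By \eqref{eq:F}, with conditional
probability at least $1/2$ we find some $w\in F(v)\setminus B$ instead. Then
$w\in V(P)$, as $w\notin X^*$. By Lemma~\ref{lem:local} with $A=X^*\cup Y$, the
neighbours of $w$ in $Q$ are its neighbours in $P$, and these lie outside
$X^*\cup Z_{j-1}\cup Y$. In particular $w$ is neither $v$ nor adjacent to $v$ in $Q$.
Rotate by adding $vw$. The new endpoint is a $Q$-neighbour of $w$, so the condition
above is maintained.

\medskip\noindent\textbf{Closing.}
With probability at least $2^{-2r}$ all the rotations are made. The final path then has
both endpoints outside $Z_0=Z$, and contains all but at most $2r$ edges of $P'$.
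Lemma~\ref{lem:close} gives the cycle.
\end{proof}

\section{Finishing the high-level proof}\label{sec:finish}

\begin{proof}[Proof of Proposition~\ref{prop:ham}]
Every component of $G$ has more than $\beta n\ge m$ vertices, so $G$ is connected. Run
the procedure of Lemma~\ref{lem:round} for $\ell=\lceil\sqrt{mn}\rceil$ rounds. In each
round use the current graph, which is still an $m$-joined $(2,\beta)$-expander, and let
$X$ consist of $X_0$ and all vertices queried earlier. Then
$|X|\le|X_0|+2r\ell=o(n)$, and given the past, the sets $F(v)$ with $v\notin X$ have
their original joint distribution.

The number of successful rounds therefore dominates a binomial variable with parameters
$\ell$ and $4^{-r}$. Since $\ell/m\to\infty$, whp at least $m$ rounds succeed. A success
gives a cycle on the vertices of a longest path. Either this is a Hamilton cycle or, by
connectivity, the graph now has a longer path. By Lemma~\ref{lem:posa}(ii), the latter
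can happen at most $m-1$ times.
\end{proof}

\section{A joined expander}\label{sec:expander}

We prove Lemma~\ref{lem:H} by first moment estimates. Let $h=2(k+1)$, let $D$ be an even
integer with $D\ge rh$ and $cD\ge8(h+1)$, and let
$m=\lceil(3b\lambda+d^{-1/3})n\rceil=o(n)$.

\subsection{Large sets}

If $A,B$ are disjoint sets of size $m$, then Lemma~\ref{lem:mix}(i) gives
\[
R(A,B)\ge d\,M(A,B)\ge d\cdot\frac m2\cdot\frac m{2bn}\ge\frac{nd^{1/3}}{4b}.
\]
So $G_{t_0}\subseteq H$ fails to be $m$-joined with probability at most
$4^n\exp\{-t_0nd^{1/3}/(4b)\}=o(1)$.

\subsection{Small vertices}

Put $p_u=e^{-(1-3\eps)d_R(u)}$. By \eqref{eq:norm} and the concavity of
$z\mapsto z^{1-4\eps}$,
\[
\sum_up_u\le\sum_ud_R(u)p_u\le\sum_ue^{-(1-4\eps)d_R(u)}\le n^{4\eps}.
\]
For a tree $T$ with at most $2r+1$ vertices and $U\subseteq V(T)$, we have
\begin{equation}\label{eq:tree}
\Prob{T\subseteq G_2\text{ and }U\subseteq\SML}
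\le\prod_{vw\in T}2R(v,w)\prod_{u\in U}p_u.
\end{equation}
Indeed, each $u\in U$ must have fewer than $2D$ neighbours outside $V(T)$ in $G_{t_0}$.
These events and $\{T\subseteq G_2\}$ depend on disjoint sets of edges, and
Lemma~\ref{lem:deg}(i) applies. Taking $T$ to be a single vertex gives
$\mathbb{E}|\SML|\le n^{4\eps}$, so whp $|\SML|\le n^{\gamma/2}$.

For every vertex $v$,
\[
\sum_up_u\Bigl(2R(v,u)+4\sum_wR(v,w)R(w,u)\Bigr)\le6\|R\|n^{4\eps}\le n^{-\gamma/2}.
\]
By \eqref{eq:tree}, two small vertices are within distance two in $G_2$ with probability
at most $n^{4\eps-\gamma/2}=o(1)$. Similarly, the probability that some $v$ is joined in
$G_2$ to $r$ small vertices by paths of length one or two, disjoint except at $v$, is at
most $n^{1-r\gamma/2}=o(1)$. Assume that neither happens, and that $\tau_k\le2$, so that
$H\subseteq G_2$.

For $u\in\SML$ let $K_u$ consist of $u$ and its first $k$ neighbours, and let
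$K=\bigcup_{u\in\SML}K_u$. The sets $K_u$ are disjoint, so every $A\subseteq V$ satisfies
\begin{equation}\label{eq:small}
|\hN_H(A)\cap K|\ge(k+1)|A\cap\SML|.
\end{equation}
No vertex $v$ has $H$-neighbours in $r+1$ of the sets $K_u$, since $r$ of those sets
would avoid $v$ and supply the forbidden paths. Hence
\begin{equation}\label{eq:K}
|N_H(v)\cap K|\le r(k+1)\le D/2\qquad\text{for all }v.
\end{equation}

\subsection{Expansion in $H$}

Let $N^+(u)$ be the set of the first $D$ distinct vertices $v$ for which $(u,v)$ rings,
and define $N^-(u)$ in the same way from the clocks $(v,u)$. The sets $N^+(u)$ are
independent. Given the earlier elements of $N^+(u)$, the next one lies in a set $B$ with
probability at most $M(u,B)/(1-D\|M\|)\le2M(u,B)$.

Call a pair $(A,B)$ \emph{crowded} if $1\le|A|\le\beta n$, $|B|=h|A|$, and
$|N^+(u)\cap B|\ge D/2$ for all $u\in A$. Here $\beta\le\delta/h$ is a small constant.
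Fix sets $A,B$ of sizes $a\le\beta n$ and $ha$, and put $\xi=ha/n\le1/4$. By
Lemma~\ref{lem:mix}(ii), at least $a/2$ vertices $u\in A$ have $M(u,B)\le\xi^c$. Each of
them has $|N^+(u)\cap B|\ge D/2$ with probability at most
$2^D(2\xi^c)^{D/2}=(8\xi^c)^{D/2}$. So the expected number of crowded pairs with $|A|=a$
is at most
\[
\binom n{ha}^2(8\xi^c)^{Da/4}\le\left(e^{2h}8^{D/4}\xi^{cD/4-2h}\right)^a
\le\xi^a\le\frac{ha}{n}\,2^{1-a},
\]
where we used $cD/4-2h\ge2$ and took $\beta$ small enough. Summing over $a$, whp there
is no crowded pair. By symmetry, the same holds with $N^-$ in place of $N^+$.

Now let $|A|\le\beta n$. We claim that
\begin{equation}\label{eq:large}
|\hN_H(A)\setminus K|\ge(k+1)|A\setminus\SML|.
\end{equation}
We may assume that $A\setminus\SML\neq\emptyset$. A large vertex $u$ has at least $2D$
neighbours in $G_{t_0}$, so $N_H(u)$ contains $N^+(u)$ or $N^-(u)$. By symmetry, suppose
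that the former holds on a set $A'$ containing at least half of $A\setminus\SML$. By
\eqref{eq:K}, each $u\in A'$ has at least $D/2$ elements of $N^+(u)$ in
$\hN_H(A)\setminus K$. This set must have more than $h|A'|$ vertices, as otherwise it
would lie in a set $B$ with $(A',B)$ crowded. This proves \eqref{eq:large}.

Adding \eqref{eq:small} and \eqref{eq:large} gives $|N_H(A)|\ge k|A|$, which completes
the proof of Lemma~\ref{lem:H}.\qed

\section{Proofs for Section~\ref{sec:prelims}}\label{sec:prelimproofs}

\subsection{Degrees}

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
(i) A given set $J$ with $|J|<j$ is the set of neighbours of $u$ outside $W$ with
probability at most $e^{-t(d_R(u)-2j\|R\|)}\prod_{v\in J}tR(u,v)$. The products sum to
at most $\sum_{i<j}(td_R(u))^i$. This is $e^{o(d_R(u))}$ since $d_R(u)\ge d\to\infty$,
and $\|R\|=o(1)$.

(ii) By (i) and \eqref{eq:norm},
$\Prob{\tau_k>2}\le\sum_ue^{-(2-o(1))d_R(u)}\le e^{-d/2}=o(1)$. Let $I$ be the number of
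isolated vertices of $G_{t_1}$. Then
$\mathbb{E}I\ge\sum_ue^{-t_1d_R(u)}\ge e^{\eps d}\to\infty$. Two vertices share only one
potential edge, so $\mathbb{E}[I(I-1)]\le e^{\|R\|}(\mathbb{E}I)^2$. By Chebyshev's
inequality, whp $I>0$.
\end{proof}

\subsection{Mixing}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
The operator $M$ is self-adjoint on $\ell^2(\sigma)$, and has norm $\lambda$ on the
functions orthogonal to the constants. Apply it to $\mathbf 1_B-\sigma(B)$, whose squared
norm is at most $\sigma(B)$. Since $\sigma(v)\ge1/(bn)$, we get
\begin{equation}\label{eq:var}
\sum_v\bigl(M(v,B)-\sigma(B)\bigr)^2\le bn\lambda^2\sigma(B).
\end{equation}

(i) As $\sigma(B)\ge|B|/(bn)$, each vertex in question contributes at least
$\sigma(B)^2/4$ to \eqref{eq:var}. Their number is at most
$4bn\lambda^2/\sigma(B)\le4b^2\lambda^2n^2/|B|\le|B|/2$.

(ii) Choose $0<c<1-2\alpha$ with $(2\alpha+2c)/(1-c)\le2\alpha+\gamma$. Then choose
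$\delta$ with $\delta^c\le1/4$ and $b\delta^{1-2\alpha-c}\le1/2$. Put $\xi=|B|/n$, so
that $\sigma(B)\le b\xi^{1-2\alpha}\le\xi^c/2$ by Definition~\ref{def:RM}(b). Each vertex
in question contributes at least $\xi^{2c}/4$ to \eqref{eq:var}, so there are at most
$4b^2\lambda^2\xi^{-2\alpha-2c}|B|$ of them. If there is even one, then
$\xi^c\le\|M\|\,|B|\le L\xi$ by \eqref{eq:L}. In that case $\xi^{-1}\le L^{1/(1-c)}$, and
\[
\lambda^2\xi^{-2\alpha-2c}\le L^{-2\alpha-2\gamma}L^{2\alpha+\gamma}=L^{-\gamma}.
\qedhere
\]
\end{proof}

\end{document}
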